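# A short proof of Lusztig's character formula for all dominant weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig showed that, once his 1979 conjecture holds, every simple module of an almost simple, simply connected group in characteristic $p$ has character $E^\infty_\lambda$, an element defined recursively from Kazhdan–Lusztig polynomials. His proof uses the character formula for quantum groups at roots of unity. We give a short proof from the definition of the Kazhdan–Lusztig basis. It rests on one two-term relation in the affine Hecke algebra. It uses no quantum groups, perverse sheaves, cells, Fock spaces, crystals or Demazure operators.

## 1. Introduction

### 1.1. Notation

Let $G$ be an almost simple, simply connected algebraic group over an algebraically closed field of characteristic $p$. Let $X$ be its weight lattice, $X^+$ the set of dominant weights, $W$ the Weyl group with longest element $w_0$, and $h$ the Coxeter number. Write $\alpha_i,\check\alpha_i,s_i,\omega_i$ for the simple roots, simple coroots, simple reflections and fundamental weights. Put $\rho=\sum_i\omega_i$.

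For $\lambda\in X^+$, let $[V_\lambda]\in\mathbb Z[X]$ be the character of the simple module of highest weight $\lambda$. For $f\in\mathbb Z[X]$ and $\lambda\in X$ put
$$\operatorname{Alt}f=\sum_{u\in W}(-1)^{l(u)}u(f),\qquad \chi_\lambda=\operatorname{Alt}(e^{\lambda+\rho})/\operatorname{Alt}(e^\rho).$$
Let $f^{(k)}$ be the image of $f$ under $e^\nu\mapsto e^{p^k\nu}$. Let
$$X_k=\{\lambda\in X^+:\langle\check\alpha_i,\lambda\rangle<p^k\text{ for all }i\}.$$
For each $k\ge 0$, every dominant weight is uniquely $\sigma+p^k\nu$ with $\sigma\in X_k$ and $\nu\in X^+$.

The group $\widetilde W=X\rtimes W$ acts on $X\otimes\mathbb R$ by $t_\nu u\cdot x=u(x+\rho)-\rho+p\nu$. The reflections in the walls of the alcove
$$D=\{x:\ -p<\langle\check\beta,x+\rho\rangle<0\text{ for all roots }\beta>0\}$$
generate a Coxeter group $W_a\subset\widetilde W$, with Kazhdan–Lusztig polynomials $P_{y,w}$. For $\lambda\in X^+$, let $w=w_\lambda$ be the shortest element of $W_a$ with $\lambda\in w\cdot\overline D$. For $\mu\in X^+$ put
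$$\mathbf p_{\mu,\lambda}=\sum_{y\in W_a,\ yw^{-1}\cdot\lambda=\mu}(-1)^{l(yw)}P_{y,w}(1).$$
Lusztig [Lu15, 4(a)] defines
$$E^0_\lambda=\chi_\lambda,\qquad E^{k+1}_{\sigma+p^k\nu}=\sum_{\mu\in X^+}\mathbf p_{\mu,\nu}\,E^k_{\sigma+p^k\mu}\qquad(\sigma\in X_k,\ \nu\in X^+).\tag{1}$$
The element $E^\infty_\lambda$ is the value of $E^k_\lambda$ for large $k$.

### 1.2. The theorem

The 1979 conjecture [Lu80] asserts that $[V_\lambda]=E^1_\lambda$ for the dominant $\lambda\in W_a\cdot(-2\rho)$ with $\langle\check\alpha_0,\lambda+\rho\rangle\le p(p-h+2)$. Here $\check\alpha_0$ is the highest coroot. As in [Lu15, §1], the conjecture comes with a lower bound on $p$ under which this range meets every restricted alcove, and $c_G$ is the least prime, subject to that bound, from which on the conjecture holds. The constant $c_G$ exists by [AJS]. By its definition, $p\ge c_G$ implies

**(H)** $p\ge h$, and $[V_\lambda]=E^1_\lambda$ for the finitely many $\lambda\in X_1\cap W_a\cdot(-2\rho)$.

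**Theorem** (Lusztig [Lu15, 7(b)]). *Suppose that $p\ge c_G$, or merely that* (H) *holds. Then $[V_\lambda]=E^\infty_\lambda$ for every $\lambda\in X^+$. More precisely,*
$$E^k_{\sigma+p^k\nu}=[V_\sigma]\,\chi_\nu^{(k)}\qquad(k\ge0,\ \sigma\in X_k,\ \nu\in X^+).\tag{2}$$

The difficulty lies in the product formula
$$E^1_{\lambda+p\mu}=E^1_\lambda\,\chi_\mu^{(1)}\qquad(\lambda\in X_1,\ \mu\in X^+).\tag{P}$$
We prove (P) in full, with no condition on $p$.

### 1.3. Earlier proofs

Lusztig obtains (P), for $p$ not too small, by identifying $E^1_\lambda$ with a simple character of a quantum group and applying the quantum tensor product theorem. The identification rests on deep work of Kazhdan–Lusztig and Kashiwara–Tanisaki. Several other routes are known.

* Kato [Ka] proved that the 1979 formula is consistent with Steinberg's tensor product theorem; see [Wi, Theorem 1.19].
* The Hecke algebra identity behind (P), Proposition 3 below, is part of a theorem of Xi [Xi], proved using cells and positivity. Blasiak [Bl] gave a longer but more elementary proof, which takes the case $w=w_0$ from [Lu83]. Knop [Kn] reproved that case using Demazure's character formula.
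* Geometric versions are proved with perverse sheaves in [ABBGM] and [AR].
* The simplest complete route that I know is that of Lanini and Ram [LR, §1], which follows Leclerc and Thibon [LT] in type A; see also [Gu]. It works in an abstract Fock space presented by three families of straightening relations. It needs the identification of that space with a sum of parabolic-singular Hecke modules [LRS, Theorem 4.7]. It then checks that $\mathbb Z[X]^W$ acts, straightens modulo the Hecke parameter $v$, and cancels terms by an involution on Littelmann paths.

### 1.4. What is new

The statements are known, and the contribution is the proof. As in [LT], [Kn] and [LR], we recognise a Kazhdan–Lusztig element by its bar invariance and its residue modulo $v$. The four-term identity in Lemma 2 is the straightening rule of [LT] and [LRS], and antisymmetry modulo $v$ also occurs in [LR]. There are three simplifications.

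1. One factored relation, $(\ast)$ below, replaces the straightening rules. It holds in the Hecke algebra itself, so no auxiliary module has to be constructed or identified.
2. A restricted alcove, translated by $t_{-\rho}$, satisfies the hypothesis of $(\ast)$ for all simple roots at once. Antisymmetry is then immediate, and the *definition* of $\chi_\mu$ as a quotient of alternating sums finishes the argument. This replaces Littelmann paths, Demazure's formula and the appeal to [Lu83].
3. Singular weights need no separate Kazhdan–Lusztig theory. They enter only when we evaluate at $v=1$.

Besides basic alcove geometry, we quote the characterisation of the Kazhdan–Lusztig basis, the identity $P_{sy,w}=P_{y,w}$ for $sw<w$, Jantzen's translation principle and Steinberg's tensor product theorem. The last two are also used in [Lu15], and neither enters the proof of (P).

## 2. The affine Hecke algebra

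This section is standard. Short proofs are included to fix conventions.

**Alcoves.** We have $\widetilde W=W_a\rtimes\Omega$, where $\Omega$ is the stabiliser of $D$. For $g\in\widetilde W$ and a root $\beta>0$, define $n_\beta(g)\in\mathbb Z$ by
$$p\,(n_\beta(g)-1)<\langle\check\beta,x+\rho\rangle<p\,n_\beta(g)\qquad(x\in g\cdot D).$$
Write $n_i=n_{\alpha_i}$. Then
$$l(g)=\sum_{\beta>0}|n_\beta(g)|,\qquad n_\beta(t_\nu g)=n_\beta(g)+\langle\check\beta,\nu\rangle,\qquad l(s_ig)>l(g)\iff n_i(g)\le0.\tag{3}$$
Call $g$

* *positive* if all $n_\beta(g)\ge0$;
* *dominant* if all $n_i(g)\ge1$, that is, if $g$ is longest in $Wg$;
* *restricted* if all $n_i(g)=1$.

Dominant elements, elements of $W$, and the $t_\nu$ with $\nu\in X^+$ are positive.

**The Kazhdan–Lusztig basis.** Let $H$ be the $\mathbb Z[v^{\pm1}]$-algebra with basis $(T_g)_{g\in\widetilde W}$ in which $T_gT_{g'}=T_{gg'}$ when lengths add, and $(T_s-v)(T_s+v^{-1})=0$ for each Coxeter generator $s$. The bar involution is the ring automorphism with $\bar v=v^{-1}$ and $\overline{T_g}=T_{g^{-1}}^{-1}$.

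Put $\mathcal L=\bigoplus_g\mathbb Z[v]T_g$. By [KL, Theorem 1.1],
$$C_w=\sum_y(-v)^{l(w)-l(y)}P_{y,w}(v^{-2})\,T_y$$
is the unique bar-invariant element of $T_w+v\mathcal L$. As usual, this is extended from $W_a$ to $\widetilde W$ by $C_{w\tau}=C_wT_\tau$ for $\tau\in\Omega$.

Let $\varepsilon=\sum_{u\in W}(-v)^{l(u)}T_u^{-1}$. Then
$$\varepsilon T_{s_i}=-v^{-1}\varepsilon,\qquad \varepsilon T_y=\sum_{u\in W}(-v)^{l(u)}T_{uy}\in T_y+v\mathcal L\quad(y\text{ dominant}).\tag{4}$$
For the first identity, pair $u$ with $s_iu$. For the second, use $l(uy)=l(y)-l(u)$.

If $w$ is dominant, then $P_{uy,w}=P_{y,w}$ for $u\in W$ [KL, §2.3]. Hence
$$C_w=\sum_{y\text{ dominant}}a_y\,\varepsilon T_y,\qquad a_y=(-v)^{l(w)-l(y)}P_{y,w}(v^{-2}).\tag{5}$$
Here $a_w=1$, and $a_y\in v\mathbb Z[v]$ for $y\ne w$.

**Bernstein's elements.** By (3), $T_{t_\nu}T_g=T_{t_\nu g}$ for $\nu\in X^+$ and $g$ positive. So there is a ring homomorphism $\theta:\mathbb Z[X]\to H$, $e^\nu\mapsto\theta_\nu$, with $\theta_\nu=T_{t_\nu}$ for $\nu\in X^+$. Put $\Theta_{t_\nu u}=\theta_\nu T_u$ for $\nu\in X$ and $u\in W$. Then
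$$\theta_\nu\Theta_g=\Theta_{t_\nu g},\qquad \Theta_g=T_g\quad(g\text{ positive}).\tag{6}$$
The second identity holds because $\theta_{m\rho}\Theta_g=T_{t_{m\rho}g}=\theta_{m\rho}T_g$ for large $m$.

**Lemma 1** (standard; see [Lu89], [Kn, §3]). *Let $s=s_i$ and $f\in\mathbb Z[X]$.*

(a) *If $n_i(g)=0$, then $\Theta_{sg}=T_s\Theta_g$.*

(b) *If $sf=f$, then $\theta(f)$ commutes with $T_s$.*

(c) *If $f$ is $W$-invariant, then $\theta(f)$ is bar-invariant.*

*Proof.* (a) Take $\nu=m(\rho-\omega_i)$ with $m$ large. Then $st_\nu=t_\nu s$, and both $t_\nu g$ and $t_\nu sg$ are positive. Since $n_i(t_\nu)=n_i(t_\nu g)=0$, we get from (3) that $T_s\theta_\nu=T_{st_\nu}=\theta_\nu T_s$ and
$$\theta_\nu\Theta_{sg}=T_{st_\nu g}=T_sT_{t_\nu g}=\theta_\nu T_s\Theta_g.$$

(b) The ring of $s$-invariants is generated by $e^{\omega_i}+e^{s\omega_i}$ and the $e^\nu$ with $s\nu=\nu$. For the latter, apply (a) to $g=t_\nu$. For the former, (a) with $g=t_{s\omega_i}s$ gives $\theta_{\omega_i}=T_s\theta_{s\omega_i}T_s$. By the quadratic relation, $a+T_saT_s$ commutes with $T_s$ for every $a\in H$.

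(c) For $\nu\in X^+$, lengths add on both sides of $t_\nu w_0=w_0t_{w_0\nu}$. Hence
$$T_{w_0}^{-1}\theta_\nu T_{w_0}=T_{t_{w_0\nu}}=\overline{\theta_{w_0\nu}}.$$
Since $X^+$ generates $X$, we get $T_{w_0}^{-1}\theta(f)T_{w_0}=\overline{\theta(w_0f)}$ for all $f$. Now apply (b). ∎

## 3. The factorisation

Lemma 1(a), Lemma 1(b) and $\varepsilon T_{s_i}=-v^{-1}\varepsilon$ give the key relation:
$$\boxed{\ \varepsilon\,\theta(f)\,\Theta_g=-v\,\varepsilon\,\theta(f)\,\Theta_{s_ig}\qquad\text{if }n_i(g)=0\text{ and }s_if=f.\ }\tag{$\ast$}$$
We use it twice: first to exclude negative powers of $v$, and then modulo $v$.

**Lemma 2.** *We have $\varepsilon\,\theta(f)\,\Theta_g\in\mathcal L$ for all $f\in\mathbb Z[X]$ and $g\in\widetilde W$.*

*Proof.* By (6), it suffices to show $\varepsilon\Theta_g\in\mathcal L$ for all $g$. Fix $x_0\in D$ and a $W$-invariant Euclidean norm. Each ball contains $g\cdot x_0$ for only finitely many $g$, so we may use induction on $\|g\cdot x_0\|$.

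If $g$ is dominant, use (4) and (6). Otherwise $n_i(g)=-m\le0$ for some $i$. Write $s,\alpha,\omega$ for $s_i,\alpha_i,\omega_i$. If $m=0$, then $(\ast)$ gives $\varepsilon\Theta_g=-v\,\varepsilon\Theta_{sg}$. If $m>0$, apply $(\ast)$ to $t_{m\omega}g$ and $f=e^{-m\omega}+e^{m\alpha-m\omega}$. This gives
$$\varepsilon\Theta_g=-\varepsilon\Theta_{t_{m\alpha}g}-v\,\varepsilon\Theta_{t_{-m\alpha}sg}-v\,\varepsilon\Theta_{sg}.$$

Put $x=g\cdot x_0$ and $a=-\langle\check\alpha,x+\rho\rangle$, so that $a>pm$. In both cases, each group element on the right sends $x_0$ to $x+b\alpha$ with $0<b\le a$; indeed $b$ is $pm$, $a-pm$ or $a$. Since
$$\|x+b\alpha\|^2-\|x\|^2=b\,(b-a-1)\,\|\alpha\|^2<0,$$
the induction hypothesis applies to each term. ∎

**Proposition 3.** *If $w$ is restricted and $\mu\in X^+$, then $C_{t_\mu w}=\theta(\chi_\mu)\,C_w$.*

*Proof.* Put $g=t_{-\rho}w$, so that $n_i(g)=0$ for **every** $i$. By Lemma 2 there is an additive map
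$$\varphi:\mathbb Z[X]\to\mathcal L/v\mathcal L,\qquad f\mapsto\varepsilon\,\theta(f)\,\Theta_g.$$
By $(\ast)$ and Lemma 2, $\varphi(f+s_if)=0$ for all $f$ and $i$. Hence $\varphi(\operatorname{Alt}f)=|W|\,\varphi(f)$. The group $\mathcal L/v\mathcal L$ is torsion-free, so $\varphi(f)$ depends only on $\operatorname{Alt}f$.

Since $\chi_\mu$ is $W$-invariant, its definition gives
$$\operatorname{Alt}(\chi_\mu e^\rho)=\chi_\mu\operatorname{Alt}(e^\rho)=\operatorname{Alt}(e^{\mu+\rho}).$$
Therefore $\varphi(\chi_\mu e^\rho)=\varphi(e^{\mu+\rho})$. With $z=\theta(\chi_\mu)$, this reads $\varepsilon zT_w\equiv\varepsilon T_{t_\mu w}$ modulo $v\mathcal L$, by (6).

By Lemma 1(b), $z$ commutes with $\varepsilon$. By Lemma 2, $\varepsilon zT_y\in\mathcal L$ for dominant $y$. So (5) and (4) give
$$zC_w=\sum_{y\text{ dominant}}a_y\,\varepsilon zT_y\ \equiv\ \varepsilon zT_w\ \equiv\ \varepsilon T_{t_\mu w}\ \equiv\ T_{t_\mu w}\pmod{v\mathcal L}.$$
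By Lemma 1(c), $zC_w$ is bar-invariant. Hence $zC_w=C_{t_\mu w}$. ∎

## 4. Proof of the theorem

**Step 1: evaluation at $v=1$.** Let $H$ act on $\mathbb Z[X]$, with $v$ acting as $1$ and $T_g\star e^x=e^{g\cdot x}$. Then $\theta(f)$ acts as multiplication by $f^{(1)}$. Also $\varepsilon\star e^x=\delta\chi_x$, where $\delta=e^{-\rho}\operatorname{Alt}(e^\rho)$.

Let $\lambda\in X^+$. If $\lambda\in g\cdot\overline D$, then $n_\beta(g)\ge\lceil\langle\check\beta,\lambda+\rho\rangle/p\rceil\ge1$ for all $\beta>0$. The first inequality is an equality for all $\beta$ when $g\cdot D$ contains $\lambda-\eta\rho$ for small $\eta>0$. So (3) gives
$$n_\beta(w_\lambda)=\lceil\langle\check\beta,\lambda+\rho\rangle/p\rceil\qquad(\beta>0).\tag{7}$$
In other words, $\lambda$ lies in the upper closure of $w_\lambda\cdot D$. In particular $w_\lambda$ is dominant, and it is restricted if $\lambda\in X_1$.

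Put $w=w_\lambda$ and $\xi=w^{-1}\cdot\lambda\in\overline D$. If $y\cdot\xi\in X^+$, then $y$ is dominant. If $y$ is dominant but $y\cdot\xi\notin X^+$, then some $s_i$ fixes $y\cdot\xi+\rho$, so $\chi_{y\cdot\xi}=0$. Thus (1) and (5) give
$$E^1_\lambda=\sum_{y\in W_a\text{ dominant}}(-1)^{l(yw)}P_{y,w}(1)\,\chi_{y\cdot\xi}=\delta^{-1}\,(C_w\star e^\xi).\tag{8}$$
The last expression is unchanged if $(w,\xi)$ is replaced by $(w\tau,\tau^{-1}\cdot\xi)$ with $\tau\in\Omega$.

**Step 2: the product formula.** Let $\lambda\in X_1$ and $\mu\in X^+$, and keep $w,\xi$ as above. By (3) and (7), $t_\mu w\in w_{\lambda+p\mu}\Omega$. Also $t_\mu w\cdot\xi=\lambda+p\mu$. So (8) and Proposition 3 give
$$\delta E^1_{\lambda+p\mu}=C_{t_\mu w}\star e^\xi=\chi_\mu^{(1)}\,(C_w\star e^\xi)=\delta\,\chi_\mu^{(1)}E^1_\lambda.$$
This proves (P).

**Step 3: restricted weights.** Now assume (H). Since $p\ge h$, we have $-2\rho\in D$. The translation principle [Ja, II.7.17] says the following. Let $w\in W_a$ be dominant and $\xi\in X\cap\overline D$, with $w\cdot\xi$ in the upper closure of $w\cdot D$. Then
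$$[V_{w\cdot(-2\rho)}]=\sum_y b_y\,\chi_{y\cdot(-2\rho)}\quad\Longrightarrow\quad[V_{w\cdot\xi}]=\sum_y b_y\,\chi_{y\cdot\xi},$$
where $y$ runs over the dominant elements of $W_a$.

For $\lambda\in X_1$, the weight $w_\lambda\cdot(-2\rho)$ also lies in $X_1$. So (H), (7) and (8) give
$$[V_\lambda]=E^1_\lambda\qquad(\lambda\in X_1).\tag{9}$$

**Step 4: induction.** Formula (2) is trivial for $k=0$. Assume it for $k$. Write an element of $X_{k+1}$ as $\sigma+p^k\lambda$ with $\sigma\in X_k$ and $\lambda\in X_1$. Steinberg's theorem [Ja, II.3.16] gives $[V_{\sigma+p^k\lambda}]=[V_\sigma][V_\lambda]^{(k)}$. For $\nu\in X^+$, use (1), the induction hypothesis, (P) and (9):
$$
\begin{aligned}
E^{k+1}_{\sigma+p^k(\lambda+p\nu)}
&=\sum_{\mu\in X^+}\mathbf p_{\mu,\lambda+p\nu}\,[V_\sigma]\,\chi_\mu^{(k)}
=[V_\sigma]\,(E^1_{\lambda+p\nu})^{(k)}\\
&=[V_\sigma]\,[V_\lambda]^{(k)}\chi_\nu^{(k+1)}
=[V_{\sigma+p^k\lambda}]\,\chi_\nu^{(k+1)}.
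\end{aligned}
$$
This proves (2). Any $\lambda\in X^+$ lies in $X_k$ for all large $k$, and then (2) with $\nu=0$ reads $E^k_\lambda=[V_\lambda]$. Hence $E^\infty_\lambda=[V_\lambda]$. ∎

## 5. Consequences

The proof also recovers the other main conclusions of [Lu15].

* By (2), $E^k_{\sigma+p^k\nu}$ is the character of $V_\sigma$ tensored with the $k$-th Frobenius twist of the Weyl module of highest weight $\nu$. This gives [Lu15, 8(b)], with no use of the inverse of the matrix $(\mathbf p_{\mu,\lambda})$ or of its positivity.
* Without (H), run Step 4 with $\prod_{j<k}(E^1_{\sigma^j})^{(j)}$ in place of $[V_\sigma]$, where $\sigma=\sum_{j<k}p^j\sigma^j$ and $\sigma^j\in X_1$. This gives
$$E^k_{\sigma+p^k\nu}=\chi_\nu^{(k)}\prod_{j<k}(E^1_{\sigma^j})^{(j)}.$$
So [Lu15, 6(b), 6(c)] hold for every $p$.
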